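\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\js}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A prime and a square]{A short proof of the exceptional set bound for a prime and a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(X)$ count the positive integers up to $X$ that are not a prime plus a square. We give a short proof of Zhao's bound $E(X)=O(X^{4/5})$ from classical results only. The argument yields the exponent $19/24+\eps$.
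\end{abstract}
\maketitle

\section{Introduction}

Hardy and Littlewood \cite{HL} predicted that, squares apart, only finitely many positive integers are not of the form $p+k^2$ with $p$ prime and $k\geq0$. Write $E(X)$ for the number of positive integers $n\leq X$ that are not of this form.

Br\"unner, Perelli and Pintz \cite{BPP} obtained a power saving for $E(X)$. Li \cite{Li} reached the exponent $0.982$, and Zhao \cite{Zhao} recently reached $4/5$. On GRH the exponent $1/2+\eps$ is known; see \cite{Suzuki}. Pintz and Alth\"ofer \cite{PA} deduce the exponent $11/20+\eps$ from the zero-free half-plane $\Re s>7/8$ of the recent preprint \cite{OpenAI}. We prove Zhao's theorem without any zero-free half-plane and without excluding Siegel zeros.

\begin{theorem}\label{thm:main}
For every $\eps>0$ we have $E(X)\ll_\eps X^{19/24+\eps}$. In particular,
\[
E(X)=O(X^{4/5}).
\]
\end{theorem}

As in \cite{Zhao}, the constant is ineffective because Siegel's theorem is used.

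The proof in \cite{Zhao} has two expensive parts, and we replace both. The first is the completion of the singular series, which uses the quadratic large sieve, a density theorem for real characters and explicit local evaluations. We never complete the series. Since we only need the number of representations to be nonzero, we may multiply it by a short sum that cancels the singular series. The P\'olya--Vinogradov inequality then suffices.

The second is the sum over zeros near $s=1$. For this \cite{Zhao} quotes a form of Linnik's theorem with constant $5$ from \cite{ZhaoL}, whose method rests on the numerical tables of Heath-Brown \cite{HB} and Xylouris. But the characters that matter here are nearly quadratic. If $(\cdot/d)$ and $(\cdot/d')$ run over any set of Jacobi symbols with $d,d'\mid q$, the conductor of their product is at most $\sqrt q$ in geometric mean. This is the count behind Plotkin's bound for codes \cite{Plotkin}. It gives enough room to prove the required estimate directly, with a numerical check that uses three values of one elementary function.

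Besides textbook facts, we quote only Vaughan's approximation to Weyl sums, Huxley's density theorem, Burgess's bound and Graham's sieve estimate. Each is stated where it is used.

We now fix notation. Let $1/5<\theta<5/24$, let $\eta$ be the reciprocal of an integer that is large in terms of $\theta$, and put
\[
P=X^\theta,\qquad H=X^{\eta^3}.
\]
All parameters are fixed before $X\to\infty$. Fix a smooth $f\geq0$ supported in $[1/2,1]$ with $\int f=1$. For $2X<n\leq4X$ put
\[
R(n)=\sum_{\substack{p+k^2=n\\k\geq1}}2k\,f(k^2/X)\log p,\qquad
S(\chi;n)=\frac1X\sum_m\Lambda(m)\chi(m)f\Bigl(\frac{n-m}X\Bigr).
\]
Let $\chi_0$ be the primitive character modulo $1$. For primitive $\chi$ put
\[
\Delta(\chi)=\max_{2X<n\leq4X}|S(\chi;n)-\mathbf 1_{\chi=\chi_0}|.
\]
The symbol $(n/m)$ is the Jacobi symbol for odd $m$ and is $0$ for even $m$. Define
\[
M(n)=\sum_{t\leq P}\frac1t\js nt,\qquad
\Pi(n)=\prod_p\frac{1-(n/p)/(p-1)}{1-(n/p)/p}.
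\]
The factors of $\Pi(n)$ are positive and equal to $1+O(p^{-2})$, so $\Pi(n)\asymp1$.

Finally, let $\cF(q)$ be the set of primitive characters $(\cdot/d)\psi$, where $d\mid q$ is odd and squarefree, and $\psi$ is primitive with conductor at most $H$ and coprime to $d$. This set contains $\chi_0$ and is closed under conjugation. Theorem~\ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:reduction}
For every $\omega>0$ there is $\kappa>0$ with the following property. For all but $O(X^{1-\theta+\omega})$ integers $n\in(2X,4X]$ there is $q\leq P$ such that
\[
\Bigl|\frac{M(n)R(n)}{X\Pi(n)}-1\Bigr|\leq\sum_{\chi\in\cF(q)}\Delta(\chi)+O(X^{-\kappa}).
\]
\end{theorem}

\begin{theorem}\label{thm:zeros}
For every $\kappa>0$, all sufficiently large $X$ and all $q\leq P$,
\[
\sum_{\chi\in\cF(q)}\Delta(\chi)\leq1-X^{-\kappa}.
\]
\end{theorem}

Section 2 contains the circle method and Section 3 treats the singular series. Section 4 studies the zeros belonging to $\cF(q)$. The three theorems are proved in Section 5.

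\section{The circle method}

Write $e(t)=e^{2\pi it}$ and $G(a,q)=\sum_{x\bmod q}e(ax^2/q)$, so that $|G(a,q)|\leq\sqrt{2q}$ when $(a,q)=1$. Put
\begin{gather*}
A_q(h)=\frac1q\sum_{\substack{a\bmod q\\(a,q)=1}}G(a,q)e(-ah/q),\\
R_1(n)=\sum_p f\Bigl(\frac{n-p}X\Bigr)(\log p)\sum_{q\leq P}A_q(n-p).
\end{gather*}

\subsection{Approximating the squares}
We approximate the Weyl sum on the whole circle at once, in the manner of Bourgain \cite{Bourgain}.

\begin{lemma}\label{lem:model}
We have $\sum_{2X<n\leq4X}|R(n)-R_1(n)|^2\ll X^3P^{-1}\log X$.
\end{lemma}

\begin{proof}
Put
\[
T(\alpha)=\sum_{k\geq1}2kf(k^2/X)e(\alpha k^2),\qquad
T_1(\alpha)=\sum_hf(h/X)e(\alpha h)\sum_{q\leq P}A_q(h).
\]
Then $R(n)-R_1(n)$ is the $n$th Fourier coefficient of $(T-T_1)(\alpha)\sum_{p\leq4X}e(\alpha p)\log p$. By Parseval's identity it suffices to show that $T-T_1\ll XP^{-1/2}$ uniformly.

Let $v(\beta)=\int f(y/X)e(\beta y)\,dy$, which is $O_A(X(1+X|\beta|)^{-A})$ for every $A$. Poisson summation gives
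\begin{equation}\label{eq:poisson}
T_1(\alpha)=\sum_{q\leq P}\ \sum_{a\in\mathbb Z,\,(a,q)=1}\frac{G(a,q)}q\,v(\alpha-a/q).
\end{equation}
Write $\alpha=a/q+\beta$ with $(a,q)=1$, $q\leq\sqrt X$ and $|\beta|\leq1/(q\sqrt X)$. By \cite[Theorem 4.1]{Vaughan},
\[
\sum_{1\leq k\leq y}e(\alpha k^2)=\frac{G(a,q)}q\int_0^ye(\beta t^2)\,dt+O_\eps\bigl(q^{1/2+\eps}(1+y^2|\beta|)^{1/2}\bigr).
\]
Partial summation gives $T(\alpha)=q^{-1}G(a,q)v(\beta)+O(X^{3/4+o(1)})$. This main term occurs in \eqref{eq:poisson} if $q\leq P$, and it is $O(XP^{-1/2})$ otherwise. Every other fraction in \eqref{eq:poisson} is at distance at least $1/(2qP)\geq X^{-3/4}$ from $\alpha$, so these fractions contribute $O(1)$ in total.
\end{proof}

\subsection{Expanding in characters}
For primitive $\chi$ modulo $r\leq P$ define, as in \cite{Zhao},
\[
D(\chi;n)=\frac1{\varphi(r)}\sum_{x\bmod r}\bar\chi(n-x^2),\qquad
\fS_P(\chi;n)=D(\chi;n)\sum_{\substack{s\leq P/r\\(s,r)=1}}\frac{\mu(s)}{\varphi(s)}\js ns.
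\]
Trivially $|\fS_P(\chi;n)|\leq X^{o(1)}$. In the next two statements, $\chi$ runs over the primitive characters of conductor at most $P$.

\begin{lemma}\label{lem:expand}
We have $R_1(n)=X\sum_\chi\fS_P(\chi;n)S(\chi;n)+O(X^{11/12})$.
\end{lemma}

\begin{proof}
Only primes $p>X$ occur in $R_1(n)$. For these,
\[
A_q(n-p)=\sum_{\psi\bmod q}c_q(\psi)\psi(p),\qquad
c_q(\psi)=\frac1{\varphi(q)}\sum_{y\bmod q}\bar\psi(y)A_q(n-y).
\]
Let $\psi$ be induced by the primitive character $\chi$ modulo $r$, and let $q=rs$. By the definition of $A_q$, the number $c_q(\psi)$ is a multiple of the Gauss sum $\tau(\bar\psi)$. It therefore vanishes unless $s$ is squarefree and coprime to $r$ \cite[Theorem 9.10]{MV}, which we now assume. Orthogonality gives
\begin{equation}\label{eq:roots}
\sum_{d\mid q}A_d(h)=\#\{x\bmod q:x^2\equiv h\ (\mathrm{mod}\ q)\}.
\end{equation}
Hence $A_q(h)$ is multiplicative in $q$, and $A_\ell(h)=(h/\ell)$ for primes $\ell$. By the Chinese remainder theorem,
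\[
c_q(\psi)=c_r(\chi)\prod_{\ell\mid s}\frac1{\ell-1}\sum_{y=1}^{\ell-1}\js{n-y}\ell
=c_r(\chi)\frac{\mu(s)}{\varphi(s)}\js ns.
\]
Being primitive, $\chi$ is orthogonal to every function whose period is a proper divisor of $r$. So in $c_r(\chi)$ we may replace $A_r$ by $\sum_{d\mid r}A_d$, and \eqref{eq:roots} gives $c_r(\chi)=D(\chi;n)$. Now sum over $q$ and $p$. Including the higher prime powers costs $P^2X^{1/2+o(1)}\ll X^{11/12}$.
\end{proof}

Zeros are written $\rho=\beta+i\gamma$ and counted with multiplicity. They are nontrivial unless we say otherwise. In the explicit formula for $S(\chi;n)$, the zero $\rho$ contributes $-X^{-1}\int f((n-y)/X)y^{\rho-1}dy$, where $X\leq y\leq4X$. This has modulus at most $X^{\beta-1}$, and it is $O_A(X^{\beta-1}|\gamma|^{-A})$ by partial integration. The trivial zeros contribute $O(1/X)$. Thus
\begin{equation}\label{eq:explicit}
\Delta(\chi)\leq\sum_{L(\rho,\chi)=0,\ |\gamma|\leq H}X^{\beta-1}\min(1,C_f\gamma^{-2})+O(1/X).
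\end{equation}
Define $c$ by $(P^2H)^{12/5}=X^{1-c}$. Since $\theta<5/24$ and $\eta$ is small, $0<c<1$.

\begin{lemma}\label{lem:bad}
For fixed $0<\eps<1/2$ there is a set $\cB$ of at most $X^\eps$ of the characters $\chi$, including $\chi_0$, such that $\sum_{\chi\notin\cB}\Delta(\chi)\leq X^{-c\eps+o(1)}$.
\end{lemma}

\begin{proof}
Huxley's density theorem \cite{Huxley} states that the functions $L(s,\chi)$ together have at most $(P^2H)^{12(1-\sigma)/5+o(1)}$ zeros with $\beta\geq\sigma$ and $|\gamma|\leq H$, uniformly for $1/2\leq\sigma\leq1$. For $0\leq\sigma<1/2$ this bound is trivial. Let $\cB$ consist of $\chi_0$ and the characters having a zero with $\beta\geq1-\eps$ and $|\gamma|\leq H$. Then $|\cB|\leq X^\eps$. By \eqref{eq:explicit} and partial summation, the other characters contribute at most $X^{o(1)}\max_{\sigma\leq1-\eps}X^{-c(1-\sigma)}+O(P^2/X)$.
\end{proof}

\section{The truncated singular series}

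In this section $\chi$ is primitive modulo $r\leq P$.

\subsection{The local factor}
Versions of the next lemma are proved in \cite{Zhao} and \cite{PA} by evaluating Gauss sums. A symmetry makes the evaluation unnecessary.

\begin{lemma}\label{lem:local}
Let $r'=r/(r,n)$. Then $|D(\chi;n)|^2\leq X^{o(1)}/r'$. If $D(\chi;n)\neq0$, then $\chi=(\cdot/d)\psi$, where $d$ is odd and squarefree, and $\psi$ is primitive with conductor at most $8r'$ and coprime to $d$.
\end{lemma}

\begin{proof}
For a unit $u$ modulo $r$, the substitution $x\mapsto ux$ gives
\begin{equation}\label{eq:symmetry}
D(\chi;u^2n)=\bar\chi(u)^2D(\chi;n).
\end{equation}
The numbers $u^2n$ fill as many classes modulo $r$ as there are squares of units modulo $r'$, and hence at least $r'X^{-o(1)}$ classes. Also $\varphi(r)D(\chi;\cdot)$ has finite Fourier transform $\chi(a)\tau(\bar\chi)G(a,r)$, so Parseval's identity gives $\sum_{m\bmod r}|D(\chi;m)|^2\leq2r/\varphi(r)$. The first claim follows.

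If $u\equiv1\pmod{r'}$, then $u^2n\equiv n\pmod r$. So if $D(\chi;n)\ne0$, then \eqref{eq:symmetry} shows that $\cond(\chi^2)\mid r'$. Squaring preserves the conductor of a primitive character to an odd prime power modulus, unless the character is a Legendre symbol. At the prime $2$ it reduces the conductor by a factor of at most $8$. This proves the second claim.
\end{proof}

\subsection{Mollifying the series}

\begin{lemma}\label{lem:mollify}
There are numbers $C(\chi;n)$ with $C(\chi_0;n)=1$ and $|C(\chi;n)|\leq\min(1,X^{o(1)}|D(\chi;n)|)$ such that
\[
\sum_{n\leq4X}|M(n)\fS_P(\chi;n)-\Pi(n)C(\chi;n)|^2\leq X^{1+o(1)}/P.
\]
\end{lemma}

\begin{proof}
Put
\[
C(\chi;n)=D(\chi;n)\prod_{p\mid r}\Bigl(1-\frac{(n/p)}{p-1}\Bigr)^{-1}
=\frac{\sum_{x\bmod r}\bar\chi(n-x^2)}{\#\{x\bmod r:(n-x^2,r)=1\}}.
\]
The two expressions give the two bounds for $C$. Define the multiplicative function
\[
h(m)=\sum_{st=m,\ (s,r)=1}\frac{\mu(s)}{\varphi(s)t}.
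\]
For $j\geq1$ we have $h(p^j)=p^{-j}$ if $p\mid r$, and $h(p^j)=-p^{-j}/(p-1)$ otherwise. Taking Euler products,
\[
\sum_m|h(m)|\sqrt m\leq X^{o(1)},\qquad D(\chi;n)\sum_mh(m)\js nm=\Pi(n)C(\chi;n).
\]
When $M(n)\fS_P(\chi;n)$ is multiplied out, its terms with $m=st\leq P/r$ agree with those of the last series. The difference to be estimated is therefore
\[
D(\chi;n)\Bigl(\sum_{P/r<m\leq P^2}c_m\js nm+O\bigl(X^{o(1)}\sqrt{r/P}\bigr)\Bigr),
\]
where the $c_m$ are independent of $n$, supported on odd $m$, and satisfy $|c_m|\leq X^{o(1)}/m$.

By Lemma~\ref{lem:local}, $|D(\chi;n)|^2\leq X^{o(1)}\sum_{d\mid(r,n)}d/r$. Fix $d\mid r$, expand the square of the sum over $m$, and sum over the multiples $n$ of $d$. When $m_1m_2$ is not a square, $(\cdot/m_1m_2)$ is nonprincipal and the P\'olya--Vinogradov inequality applies. The total, including the $O$-term, is at most
\[
X^{o(1)}\sum_{d\mid r}\frac dr\Bigl(\frac Xd\sum_{\substack{m_1,m_2>P/r\\m_1m_2\text{ a square}}}\frac1{m_1m_2}+\sum_{m_1,m_2\leq P^2}\frac1{\sqrt{m_1m_2}}+\frac Xd\cdot\frac rP\Bigr).
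\]
Writing $m_1m_2=j^2$ with $j>P/r$ bounds the first inner sum by $X^{o(1)}r/P$. We obtain $X^{o(1)}(X/P+P^2)$, which suffices since $P^3\leq X$.
\end{proof}

\section{Zeros of the nearly quadratic family}

Fix $q\leq P$ and write $\cF=\cF(q)$, so that $|\cF|\leq H^2X^{o(1)}$. All estimates are uniform in $q$. Put $Z=X^{1/19}$ and $\cL=\log Z$, and attach to each zero the number $\lambda=(1-\beta)\cL$. Then
\begin{equation}\label{eq:scale}
X^{\beta-1}=e^{-19\lambda},\qquad \tfrac14\log q\leq\tfrac{95}{96}\cL.
\end{equation}
Let $\cZ$ be the multiset of pairs $(\chi,\rho)$ with $\chi\in\cF\setminus\{\chi_0\}$, $L(\rho,\chi)=0$ and $|\gamma|\leq H$. We shall show that $\sum_{\cZ}e^{-19\lambda}<1$. The constant in $O(\eta)$ is always absolute, with $X$ large in terms of $\eta$.

Define $\cF'$ like $\cF$, with $H^2$ in place of $H$. Suppose that $\chi_i=(\cdot/d_i)\psi_i\in\cF$ for $i=1,2$. Comparing local components shows that $\chi_1\chi_2$ is induced by a member of $\cF'$, and that
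\begin{equation}\label{eq:cond}
\cond(\chi_1\chi_2)\leq H^2d_1d_2/(d_1,d_2)^2.
\end{equation}

Burgess's theorem \cite{Burgess} bounds the sum of a nonprincipal character to a squarefree modulus $d$ over $N$ consecutive integers by $O_{k,\eps}(N^{1-1/k}d^{(k+1)/(4k^2)+\eps})$, for every integer $k\geq1$. Let $\chi=(\cdot/d)\psi\in\cF'$ have conductor $r>1$. Split into progressions to the modulus of $\psi$ and take $k=1/\eta$; the case $d=1$ is trivial. This gives
\begin{equation}\label{eq:burgess}
\sum_{m\leq y}\chi(m)\ll y\,(r^{1/4}/y)^\eta X^{\eta^2}\leq y\,(Z/y)^\eta H^{-10}.
\end{equation}
The second inequality holds for small $\eta$ because $r^{1/4}\leq Z^{95/96}H^{1/2}$. The first has a power of $X$ to spare. Hence, by M\"obius inversion, \eqref{eq:burgess} also holds for every character of modulus at most $X$ induced by $\chi$.

\subsection{Zeros away from $1$}
We use Selberg's method of counting zeros through the mean square of a mollified $L$-function \cite{Selberg}. The sieve weights are those customary in Linnik's problem; compare \cite[\S11]{HB} and \cite[Theorem C]{Pintz}.

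\begin{lemma}\label{lem:far}
For all $\nu\geq1/2$ we have $\sum_{\cZ,\,\lambda\geq\nu}e^{-19\lambda}\leq0.21\,e^{-11(\nu-1/2)}$.
\end{lemma}

\begin{proof}
Write $y_+=\max(y,0)$. We show that, uniformly for $u\geq1/2$,
\begin{equation}\label{eq:density}
\sum_{\cZ}(u-\lambda)_+\leq\Bigl(\frac34+o(1)\Bigr)\frac{e^{8u}}u.
\end{equation}
This suffices, because $e^{-19\lambda}=19^2\int_\nu^\infty(u-\lambda)_+e^{-19u}du$ for $\lambda\geq\nu$, and $\frac32\cdot\frac{361}{11}e^{-11/2}<0.21$. Since $|\cZ|\leq H^4$, we may assume that $e^u\leq H$. Put $\sigma=1-u/\cL$, so that $1-\sigma\leq19\eta^3$.

Let $\Lambda_z(m)=\sum_{d\mid m}\mu(d)(\log(z/d))_+$. Graham \cite{Graham} proved that
\[
\sum_{m\leq y}\Lambda_{z_1}(m)\Lambda_{z_2}(m)=y\log z_1+O(y)\qquad(1\leq z_1\leq z_2\leq y).
\]
Put $a=(\Lambda_{Z^{8/3}}-\Lambda_{Z^{5/3}})/\cL$, so that $a(1)=1$. We have $\Lambda_z(m)=\Lambda(m)$ for $1<m\leq z$. Hence $a(m)=0$ for $1<m\leq Z^{5/3}$, and for $1<m\leq y$ we may replace $z$ by $\min(z,y)$ in $\Lambda_z(m)$. It follows that
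\begin{equation}\label{eq:graham}
\sum_{1<m\leq y}a(m)^2\leq(1+o(1))\,y/\cL\qquad\text{for all }y>0.
\end{equation}
Let $b(m)=\sum_{d\mid m}\xi_d$, where the $\xi_d$ are Selberg's weights supported on $d\leq Z^{1/3}$. They satisfy $\xi_1=1$, $|\xi_d|\leq1$ and $\sum\xi_d\xi_{d'}/[d,d']\leq3/\cL$; see \cite[\S3.2]{MV}. Put $B=H^2$ and, for $\chi\in\cF\setminus\{\chi_0\}$,
\[
\Phi_\chi(s)=\sum_{m\geq1}\frac{a(m)b(m)\chi(m)}{m^s},\qquad
U_\chi(x)=\sum_{1<m\leq x}a(m)b(m)\chi(m)(m/x)^B.
\]
The function $\Phi_\chi$ is $L(s,\chi)$ times a Dirichlet polynomial of length $Z^3$. Opening $a$ and $b$, and using \eqref{eq:burgess} with partial summation, gives
\begin{equation}\label{eq:long}
U_\chi(x)\ll x\,(Z^4/x)^\eta H^{-9}\qquad(x\geq Z^4).
\end{equation}

Apply Jensen's inequality to $\Phi_\chi$ in the half-plane $\Re s>\sigma$, at the point $s_0=2\sigma+B$. The Poisson kernel is $(\sigma+B)/(\pi|s+B|^2)$, and $\Phi_\chi(s)\ll_X|s|^{1/2}$ in this half-plane. A zero with $\beta>\sigma$ and $|\gamma|\leq H$ contributes
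\[
\log\Bigl|\frac{B+\bar\rho}{s_0-\rho}\Bigr|=(2+o(1))\frac{\beta-\sigma}B.
\]
On the boundary use $\log|\Phi|\leq\Re(\Phi-1)+\frac12|\Phi-1|^2$. The Poisson integral of the first term is $\Re(\Phi_\chi(s_0)-1)$, and $\Phi_\chi(s_0)=1+O(2^{-B})$. For the second term note that $(\Phi_\chi(s)-1)/(s+B)=\int_1^\infty U_\chi(x)x^{-s-1}dx$. Plancherel's theorem then gives
\begin{equation}\label{eq:littlewood}
\sum_{\cZ}(\beta-\sigma)_+\leq\Bigl(\frac12+o(1)\Bigr)B^2\int_{Z^{5/3}}^\infty\sum_\chi|U_\chi(x)|^2\frac{dx}{x^{2\sigma+1}}+O(1/X).
\end{equation}

By \eqref{eq:long}, the range $x>Z^4$ contributes $O(e^{8u}/H)$, which is negligible. In the remaining range, the Hal\'asz--Bombieri inequality \cite[Lemma 1.5]{Montgomery} gives
\[
\sum_\chi|U_\chi(x)|^2\leq\sum_{1<m\leq x}a(m)^2\Bigl(\frac mx\Bigr)^B\cdot\max_\chi\sum_{\chi'}\Bigl|\sum_{m\leq x}b(m)^2\chi\bar\chi'(m)\Bigl(\frac mx\Bigr)^B\Bigr|.
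\]
For $\chi'=\chi$, drop the character and open $b^2$. The innermost sum is then at most $3x/(B\cL)+O(Z^{2/3})$. For $\chi'\neq\chi$ it is $O(xH^{-9})$ by \eqref{eq:burgess}, because $x/[d,d']\geq Z$. So the maximum is at most $(3+o(1))x/(B\cL)$. Since $\int_m^\infty(m/x)^Bx^{-2\sigma}dx\leq m^{1-2\sigma}/B$, this range contributes to \eqref{eq:littlewood} at most
\[
\frac{3+o(1)}{2\cL}\sum_{1<m\leq Z^4}a(m)^2m^{1-2\sigma}
\leq\frac{3+o(1)}{2\cL^2}\int_0^{Z^4}y^{1-2\sigma}dy=\frac{3+o(1)}{4\cL}\cdot\frac{e^{8u}}u,
\]
by \eqref{eq:graham}. Multiplying by $\cL$ proves \eqref{eq:density}.
\end{proof}

\subsection{A weighted sum over primes}
Put
\[
F(z)=2\int_0^1(1-t)e^{-zt}dt=\frac{2(e^{-z}-1+z)}{z^2}.
\]
For $v\geq0$ and real $\tau$ we have
\begin{equation}\label{eq:positive}
\Re F(v+i\tau)\geq\frac2{2+v}\Re F(i\tau)\geq0.
\end{equation}
To see this, let $\phi'+v\phi=e^{i\tau t}$ with $\phi(0)=0$. Then, with integrals over $[0,1]$,
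\begin{align*}
\Re F(v+i\tau)&=2\Re\int\phi\,\overline{(\phi'+v\phi)}=|\phi(1)|^2+2v\int|\phi|^2,\\
\Re F(i\tau)&=\Bigl|\int e^{i\tau t}dt\Bigr|^2=\Bigl|\phi(1)+v\int\phi\Bigr|^2,
\end{align*}
and Cauchy's inequality gives \eqref{eq:positive}.

For $x=Z^4$ or $x=Z^8$ put
\[
K(\chi,s)=\frac2{\log^2x}\Re\sum_{m\leq x}\frac{\Lambda(m)\chi(m)}{m^s}\log\frac xm.
\]
The next lemma adapts Heath-Brown's argument \cite[\S\S3, 5]{HB} to our characters.

\begin{lemma}\label{lem:K}
Let $\chi$ have modulus at most $X$ and be induced by a member of $\cF'$ of conductor $r$. Let $s=\sigma+it$ with $|\sigma-1|\leq\eta^7$ and $|t|\leq H^3$. Then
\[
K(\chi,s)\leq\frac{\log r}{4\log x}+\mathbf 1_{r=1}\Re F((s-1)\log x)-\sideset{}{'}\sum_\rho\Re F((s-\rho)\log x)+O(\eta),
\]
where $\sum'$ runs over all zeros of $L(s,\chi)$ with $\beta\geq1-\eta^3$.
\end{lemma}

\begin{proof}
We may take $\chi$ primitive, at the cost of $o(1)$. Let $L(s)=L(s,\chi)$ if $r>1$, and $L(s)=(s-1)\zeta(s)$ if $r=1$. Let $\sum''$ run over the remaining zeros of $L$, including the trivial ones, and put
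\[
J(s)=\Re\frac{L'}L(s)-\sideset{}{'}\sum_\rho\Re\frac1{s-\rho}.
\]
Perron's formula with kernel $x^w/w^2$ and the identity $(L'/L)'(s)=-(\sum'+\sum'')(s-\rho)^{-2}$ give
\begin{align*}
K(\chi,s)={}&\mathbf 1_{r=1}\Re F((s-1)\log x)-\sideset{}{'}\sum_\rho\Re F((s-\rho)\log x)\\
&-\frac{2J(s)}{\log x}+\frac2{\log^2x}\Re\sideset{}{''}\sum_\rho\frac{1-x^{\rho-s}}{(s-\rho)^2}.
\end{align*}
There are $O(\log(X+|y|))$ zeros with $|\gamma-y|\leq1$, so $\sum''|s-\rho|^{-2}\ll\eta^{-6}\log X$. Hence the last term is $o(1)$. The same estimate bounds $\partial J/\partial\sigma$, so $J(s)=J(s_1)+O(\eta\log X)$ with $s_1=1+it$. It remains to show that $J(s_1)\geq-\frac18\log r-O(\eta\log X)$.

Let $\delta=\eta/2$. Differentiating the Poisson--Jensen formula at the centre of the disc of radius $\delta$ about $s_1$ gives
\[
\Re\frac{L'}L(s_1)=\sum_\rho(1-\beta)\Bigl(\frac1{|s_1-\rho|^2}-\frac1{\delta^2}\Bigr)_+
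+\frac1{\pi\delta}\int_0^{2\pi}\cos\vartheta\,\log|L(s_1+\delta e^{i\vartheta})|\,d\vartheta.
\]
All terms of the sum are nonnegative. Those with $\beta\geq1-\eta^3$ add up to $\sum'\Re(s_1-\rho)^{-1}-O(\eta^3\delta^{-2}\log X)$. Where $\cos\vartheta>0$, the Euler product gives $|L|\gg(\delta\cos\vartheta)^2$, so this half of the circle contributes at least $-O_\eta(1)$. Where $\cos\vartheta\leq0$, we have
\[
\log|L|\leq\tfrac14\delta|\cos\vartheta|\log r+O(\eta^2\log X).
\]
This is trivial for $r=1$. For $r>1$ it follows by partial summation, using the trivial bound for $y\leq r^{1/4}$ and the first bound in \eqref{eq:burgess} for larger $y$. So this half contributes at least $-\frac18\log r-O(\eta\log X)$, as required.
\end{proof}

\subsection{Zeros close to $1$}
The second moment argument below is due to Heath-Brown \cite[\S12]{HB}. Pintz \cite{Pintz} extended it to count several zeros of the same function. We add the averaging of conductors.

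\begin{lemma}\label{lem:near}
At most one member of $\cZ$ has $\lambda\leq1/20$, and for such a member both the character and the zero are real. Moreover,
\[
\sum_{\cZ,\ 1/20\leq\lambda\leq1/2}e^{-19\lambda}\leq0.77+o(1).
\]
\end{lemma}

\begin{proof}
On the real line $F$ is decreasing and log-convex, and
\begin{equation}\label{eq:values}
F(2/5)>0.879,\qquad F(3)>0.45,\qquad 0.3772<F(4)<1/2.
\end{equation}
Take $x=Z^8$. List the members $(\chi_j,\rho_j)$ of $\cZ$ with $\lambda_j\leq1/2$; we may assume that there are some. Put
\[
y_j=F(8\lambda_j)-\tfrac38>0,\qquad W=\sum_jy_j,\qquad
Q=\sum_{\chi_j=\chi_k}y_jy_k\Re F(i(\gamma_j-\gamma_k)\log x).
\]
By \eqref{eq:positive}, $Q\geq\sum y_j^2$. For $0\leq v\leq4$, convexity gives $F(v)-\frac38\leq\frac{5-v}8\leq\frac2{2+v}$. So \eqref{eq:positive} also gives $\Re F(8\lambda_k+i\tau)\geq y_k\Re F(i\tau)$.

Apply Lemma~\ref{lem:K} to $K(\chi_j,1+i\gamma_j)$, and discard the unlisted zeros by positivity. The zero $\rho_j$ contributes $y_j+\frac38$ to $\sum'$. By \eqref{eq:scale}, the conductor term and the error together are at most $\frac18$. Therefore
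\begin{equation}\label{eq:first}
-\sum_jy_jK(\chi_j,1+i\gamma_j)\geq Q+W/4.
\end{equation}

Write $\chi_j=(\cdot/d_j)\psi_j$, and for a prime $p\mid q$ let $W_p=\sum_{j:\,p\mid d_j}y_j$. The pairs $(j,k)$ for which $p$ divides exactly one of $d_j,d_k$ have total weight $\sum y_jy_k=2W_p(W-W_p)\leq W^2/2$. By \eqref{eq:cond},
\[
\sum_{j,k}y_jy_k\log\cond(\chi_j\bar\chi_k)\leq W^2\bigl(\tfrac12\log q+2\log H\bigr).
\]
Lemma~\ref{lem:K}, with all zeros discarded, now gives
\begin{equation}\label{eq:second}
\sum_{j,k}y_jy_kK(\chi_j\bar\chi_k,1+i(\gamma_j-\gamma_k))\leq Q+\Bigl(\frac{95}{96}+O(\eta)\Bigr)\frac{W^2}{16}.
\end{equation}

Give each $m\leq x$ the mass $2\Lambda(m)\log(x/m)/(m\log^2x)$. The total mass is $1+o(1)$. With $V(m)=\sum_jy_j\chi_j(m)m^{-i\gamma_j}$, the left sides of \eqref{eq:first} and \eqref{eq:second} are the integrals of $-\Re V$ and $|V|^2$. Cauchy's inequality gives $(Q+W/4)^2\leq(1+o(1))Q+W^2/16$, that is, $Q+W/2\leq1+o(1)$. Hence
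\begin{equation}\label{eq:g}
\sum_jg(\lambda_j)\leq1+o(1),\qquad g(\lambda)=\bigl(F(8\lambda)-\tfrac38\bigr)\bigl(F(8\lambda)+\tfrac18\bigr).
\end{equation}

The function $g$ decreases on $[0,1/2]$, and \eqref{eq:values} gives $g(1/20)>0.506$ and $g(1/2)>0.0011$. So at most one member of $\cZ$ has $\lambda\leq1/20$. It must equal its conjugate $(\bar\chi,\bar\rho)$.

It remains to check that $e^{-19\lambda}\leq0.77g(\lambda)$ on $[1/20,1/2]$. This holds at $1/20$, since $e^{-19/20}<0.387$. Log-convexity gives $-F'\leq F/3$ on $[0,\infty)$, so for $\lambda\leq3/8$ we have
\[
-\frac{g'}g(\lambda)\leq\frac83\Bigl(\frac{0.45}{0.45-3/8}+1\Bigr)=\frac{56}3<19.
\]
Thus the inequality persists up to $3/8$. On $[3/8,1/2]$ it follows from $e^{-57/8}<0.00081<0.77g(1/2)$.
\end{proof}

\subsection{The exceptional zero}
The Deuring--Heilbronn phenomenon follows from Lemma~\ref{lem:K} by the usual positivity argument, as in \cite[\S6]{HB}.

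\begin{lemma}\label{lem:DH}
Suppose that $(\chi_1,\beta_1)\in\cZ$ has $\lambda_1\leq1/20$, and put $\nu=\frac12+\frac14\log\frac1{20\lambda_1}$. Then $\lambda\geq\nu$ for every other pair $(\chi,\rho)$ with $\chi\in\cF$, $L(\rho,\chi)=0$ and $|\gamma|\leq H$.
\end{lemma}

\begin{proof}
Siegel's theorem gives $\lambda_1\geq X^{-o(1)}$, so $e^\nu=X^{o(1)}$. Suppose that $(\chi,\rho)$ is a counterexample. Consider the zeros, of any height, belonging to the primitive characters that induce $\chi_0,\chi_1,\chi,\chi_1\chi$, and omit $(\chi_1,\beta_1)$. Choose $(\chi_2,\rho_2)$ among them to minimize $\lambda+|\gamma|/H^2$. Put $u=\lambda_2-1/H$ and $\sigma=1-u/\cL$. By minimality, $u<\nu$ and $|\gamma_2|\leq H^3$, and any of these zeros with $\lambda<u$ has $|\gamma|>|\gamma_2|+H$.

Take $x=Z^4$. Since $(1+\chi_1(m))(1+\Re(\chi_2(m)m^{-i\gamma_2}))\geq0$, we have
\[
0\leq K(\chi_0,\sigma)+K(\chi_1,\sigma)+K(\chi_2,\sigma+i\gamma_2)+K(\chi_1\chi_2,\sigma+i\gamma_2).
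\]
Apply Lemma~\ref{lem:K} to each term. By \eqref{eq:cond}, the product of the four conductors is at most $q^2H^4$, so the conductor terms total at most $\frac12+O(\eta)$. The zero $\rho_2$ contributes $-F(4/H)=-1+o(1)$ to the third term.

The pole and the zero $\beta_1$ occur as a pair in the first two terms. They occur as a pair again in the last two if $\chi_2\in\{\chi_0,\chi_1\}$, and otherwise neither occurs there. Each pair contributes $\Re(F(z)-F(z+4\lambda_1))$ for some $z$ with $\Re z=-4u$. This is at most
\[
8\lambda_1\int_0^1t(1-t)e^{4\nu t}dt\leq8\lambda_1e^{4\nu-2}\int_0^1t(1-t)e^{2t}dt=\frac15.
\]

All other terms from zeros with $\lambda\geq u$ can be discarded by \eqref{eq:positive}. Each remaining zero has ordinate at distance more than $H$ from $0$ and $\gamma_2$, and contributes $O(e^{4\nu}|s-\rho|^{-2})$. These total $X^{o(1)}/H$. We obtain $0\leq\frac12-1+\frac25+O(\eta)$, a contradiction.
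\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $\eps=\eta^3\min(\omega,1)/20$ and $\kappa=c\eps/2$, and take $\cB$ from Lemma~\ref{lem:bad}. By Lemmas~\ref{lem:model} and \ref{lem:mollify}, all but $X^{1+5\eps+o(1)}/P$ integers $n\in(2X,4X]$ satisfy $|R(n)-R_1(n)|\leq X^{1-\eps}$ and
\[
|M(n)\fS_P(\chi;n)-\Pi(n)C(\chi;n)|\leq X^{-2\eps}\qquad\text{for all }\chi\in\cB.
\]
We have $M(n)\ll\log X$ and $S(\chi;n)\ll1$. So for these $n$, Lemmas~\ref{lem:expand} and \ref{lem:bad} give
\begin{equation}\label{eq:main}
\frac{M(n)R(n)}{X\Pi(n)}=\sum_{\chi\in\cB}C(\chi;n)S(\chi;n)+O(X^{-\kappa}).
\end{equation}

We pass to a single modulus by a variant of Pintz's device \cite[\S2]{Pintz}. Start with $q=1$. As long as some member of $\cB$ has conductor $r$ with $[q,(r,n)]>qH^{1/2}$, replace $q$ by $[q,(r,n)]$. Since $q\mid n$ throughout, this stops within $3\eta^{-3}$ steps. The conductors in $\cB$ have at most $X^{2\eps}$ divisors altogether, so the final $q$ takes at most $X^{6\eps/\eta^3}\leq X^\omega$ values as $n$ varies. After discarding $O(X^{1+\omega}/P)$ further integers $n$, we therefore have $q\leq P$.

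By Lemmas~\ref{lem:local} and \ref{lem:mollify}, the terms of \eqref{eq:main} with $r'=r/(r,n)>X^{4\eps}$ total at most $X^{-\eps+o(1)}$. Every other nonzero term has $r/(r,q)\leq r'H^{1/2}$, and its character is $(\cdot/d)\psi$ as in Lemma~\ref{lem:local}. Move into $\psi$ the Legendre symbols at the primes of $d$ that do not divide $q$. The conductor of $\psi$ is then at most $8r'\cdot r/(r,q)\leq8X^{8\eps}H^{1/2}\leq H$. So the character lies in $\cF(q)$. The theorem follows from $|C(\chi;n)|\leq1$ and $C(\chi_0;n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
By \eqref{eq:explicit}, the sum is at most
\[
\Delta(\chi_0)+\sum_{\cZ}e^{-19\lambda}+O(X^{-1/2}),
\]
and $\Delta(\chi_0)=o(1)$ by the prime number theorem. If every member of $\cZ$ has $\lambda>1/20$, then Lemmas~\ref{lem:far} and \ref{lem:near} bound this by $0.21+0.77+o(1)<0.99$.

Otherwise let $\lambda_1$ and $\nu$ be as in Lemma~\ref{lem:DH}. Convexity gives $e^{-19\lambda_1}\leq1-12\lambda_1$. By Lemmas~\ref{lem:DH} and \ref{lem:far}, the rest of $\cZ$ contributes at most $0.21(20\lambda_1)^{11/4}\leq5\lambda_1$. Lemma~\ref{lem:DH} also covers the zeros of $\zeta$, so \eqref{eq:explicit} gives $\Delta(\chi_0)\ll e^{-19\nu}+1/X\ll\lambda_1^2$. Together with $\Delta(\chi_0)=o(1)$ this shows that $\Delta(\chi_0)=o(\lambda_1)$. Since $\lambda_1\geq X^{-o(1)}$, the whole sum is at most $1-6\lambda_1\leq1-X^{-\kappa}$.
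\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa$ from Theorem~\ref{thm:reduction}, and apply Theorem~\ref{thm:zeros} with $\kappa/2$. For large $X$, all but $O(X^{1-\theta+\omega})$ integers $n\in(2X,4X]$ satisfy $|M(n)R(n)/(X\Pi(n))-1|<1$. For these $R(n)\neq0$, so $n$ is a prime plus a square. Summing over dyadic ranges gives $E(X)\ll X^{1-\theta+\omega}$. Now take $\theta$ close to $5/24$ and $\omega$ small.
\end{proof}

\section{Concluding remark}

Section 4 is needed only because we allow zeros close to the line $\Re s=1$. If one grants any fixed zero-free half-plane $\Re s>1-\delta$, such as that of \cite{OpenAI}, then $\cB=\{\chi_0\}$ for $\eps<\delta$. The right side of \eqref{eq:main} is then $1+o(1)$. In that case Theorem~\ref{thm:main} follows from Section 2 and the case $r=1$ of Lemma~\ref{lem:mollify} alone.

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{On the maximal ergodic theorem for certain subsets of the integers}, Israel J. Math. 61 (1988), 39--72.

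\bibitem{BPP} R. Br\"unner, A. Perelli and J. Pintz, \emph{The exceptional set for the sum of a prime and a square}, Acta Math. Hungar. 53 (1989), 347--365.

\bibitem{Burgess} D. A. Burgess, \emph{On character sums and $L$-series. II}, Proc. London Math. Soc. (3) 13 (1963), 524--536.

\bibitem{Graham} S. W. Graham, \emph{An asymptotic estimate related to Selberg's sieve}, J. Number Theory 10 (1978), 83--94.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Some problems of `Partitio numerorum'; III}, Acta Math. 44 (1923), 1--70.

\bibitem{HB} D. R. Heath-Brown, \emph{Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression}, Proc. London Math. Soc. (3) 64 (1992), 265--338.

\bibitem{Huxley} M. N. Huxley, \emph{Large values of Dirichlet polynomials, III}, Acta Arith. 26 (1975), 435--444.

\bibitem{Li} H. Li, \emph{The exceptional set for the sum of a prime and a square}, Acta Math. Hungar. 99 (2003), 123--141.

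\bibitem{Montgomery} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge Univ. Press, 2007.

\bibitem{OpenAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pintz} J. Pintz, \emph{A new explicit formula in the additive theory of primes with applications II. The exceptional set in Goldbach's problem}, arXiv:1804.09084.

\bibitem{PA} J. Pintz and I. Alth\"ofer, \emph{A prime plus a square: a conditional $11/20$ upper bound}, arXiv:2610.21655.

\bibitem{Plotkin} M. Plotkin, \emph{Binary codes with specified minimum distance}, IRE Trans. Inform. Theory 6 (1960), 445--450.

\bibitem{Selberg} A. Selberg, \emph{Contributions to the theory of Dirichlet's $L$-functions}, Skr. Norske Vid.-Akad. Oslo I (1946), no. 3.

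\bibitem{Suzuki} Y. Suzuki, \emph{A remark on the conditional estimate for the sum of a prime and a square}, Funct. Approx. Comment. Math. 57 (2017), 61--76.

\bibitem{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{ZhaoL} G. Zhao, \emph{The exceptional set of Goldbach problem and Linnik's constant}, arXiv:2511.05631.

\bibitem{Zhao} G. Zhao, \emph{The exceptional set of a prime and a square}, arXiv:2609.24051.

\end{thebibliography}

\end{document}
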